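\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,euscript,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\eps\varepsilon
\def\E{\EuScript{E}}
\def\F{\EuScript{F}}
\def\P{\EuScript{P}}
\def\etal{\textsl{et~al.}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{On Shattered Sets in Pseudo-disk Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\P$ consist of $n$ members of a family $\F$ of pseudo-disks in the plane.
Aronov, Donakonda, Ezra, and Pinchasi showed that only $O(nk^3)$ subsets of $\P$
of size at most $k$ arise as the set of all members of $\P$ met by a pseudo-disk
of $\F$. We give a short proof of this bound. Rather than count these subsets,
we count the sets they shatter, which turn into cliques of a planar graph after
one round of random sampling. The argument needs no bound on union complexity,
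no deformation of pseudo-disks, and no preliminary estimate for subsets of
constant size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Given a family $\F$ of pseudo-disks, a finite set $R\subseteq\F$, and $S\in\F$,
put
\[
  R(S)=\{D\in R \mid D\cap S\neq\emptyset\}.
\]
For a finite non-empty $\P\subseteq\F$, the hypergraph $H(\P,\F)$ has the
members of $\P$ as its vertices and the distinct sets $\P(S)$, $S\in\F$, as its
edges. The purpose of this note is a simpler proof of the following result.

\begin{theorem}[Aronov~\etal~\cite{ADEP}]
  \label{thm:main}
  For every family $\F$ of pseudo-disks in the plane, every finite non-empty
  $\P\subseteq\F$, and every integer $k\ge1$, the hypergraph $H(\P,\F)$ has
  $O(|\P|k^3)$ edges of size at most $k$. The implied constant is absolute.
\end{theorem}

The earlier proofs follow the scheme devised by Buzaglo~\etal~\cite{BPR} for
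points and pseudo-disks, and have two stages. The first stage is a linear bound
on the number of edges of size two. When every member of $\P$ has a point lying
in no other member, a short parity argument shows that these edges form a planar
graph. The trouble comes from members that are covered by the others.
Aronov~\etal~\cite{ADEP} handle them using the union complexity of
pseudo-disks~\cite{KLPS} and a count of faces of level two.
Keszegh~\cite{Keszegh} proves planarity in general by deforming the
pseudo-disks, and planarity also follows from the planar supports of Raman and
Ray~\cite{RR}. The second stage passes from size two to size $k$. It bounds, by
sampling, the number of pairs that lie in a small edge, deduces a linear bound
for edges of constant size by counting cliques, gives each edge a signature of
at most four vertices, and samples again. Ackerman~\etal~\cite[Theorem~6]{AKP}
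carried out this stage for abstract hypergraphs, and their version was recently
used by Banik~\etal~\cite{BRR}.

Our observation is that covered pseudo-disks never have to be dealt with. By an
inequality of Pajor~\cite{Pajor}, the edges of size at most $k$ are no more
numerous than the sets they shatter. A shattered set comes with small edges that
isolate each of its pairs, \emph{and each of its single elements}. If a random
sample contains the set and nothing else from these edges, then no member of the
set is covered by the rest of the sample, and the set is a clique in the graph
to which the short parity argument applies. One application of the
Clarkson--Shor technique~\cite{CS} now gives the theorem. This removes the
difficult part of the first stage, and replaces the whole second stage by
Pajor's inequality and a single sampling step.

Only this way of counting is claimed as new. Lemmas~\ref{lem:even},
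\ref{lem:planar}, and~\ref{lem:pajor} are known, and we prove them to keep the
argument complete. Pajor's inequality is a close relative of the signature
theorem of~\cite{BPR}; the related down-compression argument is combined with
sampling, for a coloring problem, by Smorodinsky~\cite{Smorodinsky}. Apart from
basic facts about plane curves and planar graphs, the one result that the proof
takes for granted is the Hanani--Tutte theorem.
Section~\ref{sec:dominating} recalls the algorithmic consequence of
Theorem~\ref{thm:main} found in~\cite{ADEP}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Preliminaries}

\paragraph*{Family of pseudo-disks.}
As in~\cite{ADEP}, pseudo-disks are compact regions bounded by Jordan curves,
such that two distinct boundaries have no common point, or a single point of
tangency, or exactly two common points, both proper crossings. Each pseudo-disk
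is path-connected, and its complement is path-connected and unbounded.

\paragraph*{Drawings and planar graphs.}
Polygonal paths are in \emph{general position} if their segments meet only at
prescribed common endpoints and in proper crossings of exactly two segments. Any
drawing of a finite graph by continuous paths can be uniformly approximated by
such a drawing: subdivide the paths finely and move all the vertices and
subdivision points to generic positions. Two closed polygonal curves in general
position, simple or not, cross an even number of times.

The \emph{Hanani--Tutte theorem}~\cite{Hanani,Tutte} states that a graph is
planar if it has a drawing in general position in which every two
vertex-disjoint edges cross an even number of times. An edge may cross itself,
since reversing the loop and rounding the two corners removes a self-crossing
without affecting the other crossings.

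A planar graph on $m$ vertices has no clique of size five, and has at most $32m$
non-empty cliques. Indeed, some vertex has degree at most five and so lies in at
most $2^5$ cliques; delete it and repeat.

\paragraph*{Shattered sets.}
A family $\E$ of subsets of a finite ground set \emph{shatters} a set $T$ if
each $Z\subseteq T$ equals $e\cap T$ for some $e\in\E$. We write $\sh(\E)$ for
the collection of all sets shattered by $\E$, the empty set included.

\medskip
From now on $n=|\P|$, and $\E_k$ is the family of edges of $H(\P,\F)$ of size at
most $k$. We first bound $|\sh(\E_k)|$, by way of an auxiliary planar graph, and
then compare $|\E_k|$ with $|\sh(\E_k)|$.

\subsection{The Analysis}

The main step is the following:

\begin{theorem}
  \label{thm:shattered}
  The family $\E_k$ shatters at most $64\,(20k)^3\,n$ non-empty sets.
\end{theorem}

We begin with a parity lemma from~\cite{BPR}, phrased so as to allow arbitrary
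continuous paths. The proof by closing up the two paths is also known; see, for
example,~\cite{BRR}.

\begin{lemma}
  \label{lem:even}
  Let $A,B\in\F$. Let $\alpha$ be a path in $A$ with both endpoints outside $B$,
  and $\beta$ a path in $B$ with both endpoints outside $A$. Then all
  sufficiently close polygonal approximations of $\alpha$ and $\beta$ in general
  position cross an even number of times.
\end{lemma}

\begin{proof}
The set $A\setminus B$ is path-connected. To see this, walk from any of its
points to the outside of $A$ while avoiding $B$, and stop on first reaching
$\partial A$. This walk stays in $A\setminus B$ and ends in
$\partial A\setminus B$, which, by the definition of pseudo-disks, is an arc or
all of $\partial A$. The same holds for $B\setminus A$.

Join the endpoints of $\alpha$ by a path $\alpha'$ in $A\setminus B$, and those
of $\beta$ by a path $\beta'$ in $B\setminus A$. Each of the pairs
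$(\alpha',\beta)$, $(\alpha,\beta')$, $(\alpha',\beta')$ consists of disjoint
compact sets, so for some $\eps>0$ all three pairs are more than $2\eps$ apart.
Given approximations of $\alpha$ and $\beta$ with error less than $\eps$, close
them up by polygonal approximations of $\alpha'$ and $\beta'$ with error less
than $\eps$. The two closed curves cross an even number of times, and neither
added path meets the other closed curve.
\end{proof}

With each subset $R\subseteq\P$ we associate a graph $G(R)$.

\paragraph{Vertices of $G(R)$:}
A pseudo-disk $D\in R$ is a vertex if $R(S_D)=\{D\}$ for some $S_D\in\F$. The
other members of $R$ are left out of the graph.

\paragraph{Edges of $G(R)$:}
Two distinct vertices $D_1,D_2$ form an edge $e$ if $R(S_e)=\{D_1,D_2\}$ for
some $S_e\in\F$.

\medskip
The next lemma is the easy case of planarity from~\cite{ADEP,Keszegh}. We use
the drawing of~\cite{Keszegh}.

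\begin{lemma}
  \label{lem:planar}
  For every $R\subseteq\P$, the graph $G(R)$ is planar.
\end{lemma}

\begin{proof}
Place each vertex $D$ at a point $v(D)\in D\cap S_D$. For each edge $e=D_1D_2$,
pick points $x_1\in D_1\cap S_e$ and $x_2\in D_2\cap S_e$, and draw $e$ in three
pieces: from $v(D_1)$ to $x_1$ within $D_1$, from $x_1$ to $x_2$ within $S_e$,
and from $x_2$ to $v(D_2)$ within $D_2$. Call $v(D_1),x_1,x_2,v(D_2)$ the
\emph{joints} of $e$, and $D_1,S_e,D_2$ its \emph{hosts}.

Let $e=D_1D_2$ and $e'=D_3D_4$ be vertex-disjoint edges. The joints of $e$ lie
in $D_1\cup D_2$, which misses $S_{e'}$. They also lie in
$S_{D_1}\cup S_e\cup S_{D_2}$, which misses $D_3$ and $D_4$. Thus no joint of
$e$ lies in a host of $e'$, and symmetrically no joint of $e'$ lies in a host of
$e$. So Lemma~\ref{lem:even} applies to each of the nine pairs formed by a piece
of $e$ and a piece of $e'$.

There are finitely many pairs of pieces in all. Hence, in a sufficiently close
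polygonal approximation of the whole drawing in general position, every two
vertex-disjoint edges cross an even number of times, and the Hanani--Tutte
theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shattered}]
Let $T$ be a non-empty set shattered by $\E_k$. For each $Z\subseteq T$ of size
one or two, fix an edge $e_Z\in\E_k$ with $e_Z\cap T=Z$. Let $N(T)$ consist of
the elements of these edges that are not in $T$. Then
\begin{equation}
  \label{eq:clique}
  T\subseteq R\subseteq\P\setminus N(T)
  \quad\Longrightarrow\quad
  T\text{ is a clique of }G(R).
\end{equation}
Indeed, for such an $R$ we have $e_Z\cap R=Z$, so $R(S)=Z$ for any $S\in\F$ with
$\P(S)=e_Z$. The sets $Z$ of size one show that the members of $T$ are vertices
of $G(R)$, and those of size two show that they are pairwise adjacent.

Taking $R=T$ in~\eqref{eq:clique} and using Lemma~\ref{lem:planar}, we get
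$|T|\le4$. So at most $4+6=10$ edges $e_Z$ were fixed, and $|N(T)|\le10k$.

Now form $R$ by keeping each member of $\P$ independently with probability
$p=1/(20k)$. By~\eqref{eq:clique}, $T$ is a clique of $G(R)$ with probability at
least
\[
  p^{|T|}(1-p)^{|N(T)|}\ \ge\ p^4(1-10kp)\ =\ p^4/2 .
\]
The planar graph $G(R)$ has at most $32|R|$ non-empty cliques, and the expected
value of $|R|$ is $pn$. If $M$ is the number of non-empty sets shattered by
$\E_k$, it follows that $Mp^4/2\le32pn$, that is, $M\le64\,(20k)^3\,n$.
\end{proof}

It remains to return from shattered sets to edges. We include the standard proof
of the inequality that does this.

\begin{lemma}[Pajor~\cite{Pajor}]
  \label{lem:pajor}
  Every family $\E$ of subsets of a finite set satisfies $|\E|\le|\sh(\E)|$.
\end{lemma}

\begin{proof}
We use induction on $|\E|$. The case $|\E|\le1$ is clear, as a non-empty family
shatters $\emptyset$. Otherwise, some element $x$ lies in some but not all
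members of $\E$. Split $\E$ into the family $\E'$ of members containing $x$ and
the family $\E''$ of the rest. Neither family shatters a set containing $x$. The
family $\E$ shatters every $T\in\sh(\E')\cup\sh(\E'')$, and it also shatters
$T\cup\{x\}$ for every $T\in\sh(\E')\cap\sh(\E'')$. These sets are all distinct,
so
\[
  |\sh(\E)|\ \ge\ |\sh(\E')|+|\sh(\E'')|\ \ge\ |\E'|+|\E''|\ =\ |\E|. \qedhere
\]
\end{proof}

Lemma~\ref{lem:pajor} and Theorem~\ref{thm:shattered} give
\[
  |\E_k|\ \le\ |\sh(\E_k)|\ \le\ 1+64\,(20k)^3\,n ,
\]
which proves Theorem~\ref{thm:main}.

\section{An application to the weighted dominating set problem}
\label{sec:dominating}

\paragraph*{Problem statement.}
The input is the intersection graph of a finite family $\P$ of pseudo-disks with
non-negative weights. We seek a subfamily of least total weight such that every
member of $\P$ meets some member of the subfamily.

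\begin{theorem}[Aronov~\etal~\cite{ADEP}]
  This problem has a randomized constant-factor approximation algorithm with
  expected polynomial running time.
\end{theorem}

\paragraph*{Hitting sets and dominating sets.}
The deduction is that of~\cite{ADEP}. Chan~\etal~\cite{CGKS} give such an
algorithm for the minimum-weight hitting set problem in hypergraphs whose
restriction to any $m$ vertices has $O(mk^c)$ edges of size $k$, for all $k\ge1$
and a fixed $c$. The feasible subfamilies above are exactly the hitting sets of
$H(\P,\P)$. The restriction of this hypergraph to $\P'\subseteq\P$ is
$H(\P',\P)$, so Theorem~\ref{thm:main} supplies the hypothesis with $c=3$.

\section*{Discussion}

The proof of Lemma~\ref{lem:planar} uses Lemma~\ref{lem:even} only for two
members of $\P$, for two of the sets $S_e$, or for two disjoint hosts. In turn,
Lemma~\ref{lem:even} needs only that $A\setminus B$ and $B\setminus A$ be
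path-connected. The same proof, with the same constant, therefore works for two
unrelated families $\P$ and $\F$ of compact path-connected sets in the plane,
provided that $A\setminus B$ is path-connected or empty whenever $A$ and $B$
come from the same family. This recovers Keszegh's extension of
Theorem~\ref{thm:main} to two families of pseudo-disks~\cite{Keszegh}. For
non-piercing regions, the bound can also be obtained by combining~\cite{RR}
with~\cite{AKP}.

In our argument, the exponent $3$ is one less than the size of the largest
planar clique. Keszegh~\cite{Keszegh} remarks that no matching lower bound is
known, and the present proof does not decide whether the exponent can be
lowered.

\end{document}
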